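\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}{Problem}

\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}

\title{Euclid's algorithm suffices for MacMahon's partition analysis
in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
MacMahon's partition analysis expresses the solutions of a linear Diophantine
system as the constant term of a rational function. Xin proved that this
constant term can be computed in polynomial time when the dimension is fixed.
The known proofs first decompose a polyhedron into cones, and then reduce the
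cones by means of short lattice vectors from the geometry of numbers. We give a
short self-contained proof. One identity for step functions performs both
decompositions, and ordinary continued fractions supply the short vectors. The
proof needs no vertices, triangulations or dual cones, and it uses neither
Brion's theorem, nor Minkowski's theorem, nor lattice basis reduction.
\end{abstract}

\section{Introduction}

Many enumeration problems ask for the nonnegative integer solutions of a linear
Diophantine system $A\alpha=b$, where $A$ is an $r\times n$ integer matrix of
rank $r$. These solutions are the lattice points of a polyhedron of dimension at
most $d=n-r$. There are usually too many to list, so one looks for a compact
formula for the generating series
\begin{equation}\label{e-F}
F(y)=\sum_{\alpha\in\N^n,\ A\alpha=b}y^\alpha,
\qquad y^\alpha=y_1^{\alpha_1}\cdots y_n^{\alpha_n},
\end{equation}
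or for a specialization of it.

In algebraic combinatorics the standard tool is MacMahon's partition analysis.
It records the equations by variables $\Lambda=(\lambda_1,\dots,\lambda_r)$ and
then extracts a constant term in $\Lambda$. Xin \cite{Xin04} placed the method
in a field of iterated Laurent series, where the constant term is always
defined. In computational geometry the basic result is Barvinok's theorem
\cite{Bar,BP}: for fixed $d$, the series $F$ is a sum of simple rational
functions that can be found in polynomial time. Xin
\cite[Theorem~1]{Xin15} connected the two subjects by proving that the core
problem of partition analysis is solvable in polynomial time for fixed $d$. His
proof calls Barvinok's algorithm, and most of the work is done inside that call.

We prove Xin's theorem from the beginning, including the part that comes from
Barvinok's theorem. The proof rests on two observations. First, suppose that an
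affine function $\ell_0$ is a linear combination of $\ell_1,\dots,\ell_k$. Then
two sign patterns cannot occur, and this gives an identity for the step
functions of the $\ell_i$. With $\ell_0$ constant, the identity lowers the
number of inequalities. With small coefficients, it lowers their determinant.
Second, the coefficients need not be nearly as small as Minkowski's theorem
makes them. Any fixed power saving will do, and $d$ runs of Euclid's algorithm
provide one.

Section~\ref{s-comparison} compares the argument with earlier ones and says
which ideas are borrowed. Section~\ref{s-main} states the theorem and reduces it
to a decomposition of $F$. Section~\ref{s-Euclid} constructs that decomposition.
Section~\ref{s-example} works out an example, and Section~\ref{s-end} contains
some closing comments.

\section{Comparison with the known polynomial time algorithms}
\label{s-comparison}

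The proof in \cite{Xin15}, with its subroutine written out as in \cite{BP}, has
the following steps.
\begin{enumerate}
\item Pass to cones, by Brion's theorem or by homogenization.
\item Triangulate the cones.
\item Find a short lattice vector by an algorithmic form of Minkowski's theorem.
Use it to replace a simplicial cone by a signed sum of cones of smaller index,
and repeat. Lower dimensional cones are either tracked or removed by duality.
\item Specialize the variables by taking a limit.
\end{enumerate}

Several authors have simplified this scheme. Dyer and Kannan \cite{DK} reduced
the analysis of exponential sums that it requires. K\"oppe and Verdoolaege
\cite{KV} treated boundaries with half-open cones. Breuer and Zafeirakopoulos
\cite{BZ} and Xin, Xu and Zhang \cite{XXZ} replaced Steps 1 and 2 by elimination
rules, while \cite{BZ} still obtains its polynomial bound from Step 3. Recently
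Xin and Zhang \cite{XZ} replaced Step 3 by a recursion on nested averages over
roots of binomials. They need a simplicial decomposition to start from,
Minkowski's theorem and Lenstra's algorithm to find a multiplier, and Smith
normal forms to restore the shape of the terms after each split.

Our algorithm writes the integer solutions of $A\alpha=b$ in terms of $d$
parameters, so that the condition $\alpha\ge0$ becomes a product of $n$ step
functions. It then does the following.
\begin{enumerate}
\item Apply identity \eqref{e-key} until every product has at most $d$ factors.
\item Apply \eqref{e-key}, with coefficients from Euclid's algorithm, until
every product that matters has determinant $\pm1$.
\item Sum the resulting geometric series and take the limit.
\end{enumerate}

\medskip
\noindent\textbf{The comparison}

\medskip
Identity \eqref{e-key} holds at every point, boundary points included. Empty,
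unbounded and degenerate polyhedra therefore need no separate treatment. The
short vector needs no lattice algorithm, and small determinants need no separate
case. Apart from linear algebra over $\Q$ and the definition of the working
field, we quote only two textbook facts.
\begin{itemize}
\item[(F1)] Given $A$ and $b$, one can in polynomial time either show that
$A\alpha=b$ has no integer solution, or find $a\in\Z^n$ and an $n\times d$
integer matrix $B$ of rank $d$ such that the integer solutions are exactly the
vectors $a+Bt$ with $t\in\Z^d$ \cite[Section~5.3]{Sch}.
\item[(F2)] Euclid's algorithm lists the continued fraction convergents of a
rational number $\xi$ in polynomial time. The first has denominator $1$, the
last equals $\xi$, and consecutive convergents $p/k$ and $p'/k'$ satisfy
$|k\xi-p|\le1/k'$ \cite[Chapter~X]{HW}, \cite[Sections~5.1 and~6.1]{Sch}.
\end{itemize}

Several of the ideas are borrowed, although we prove what we use. Identity
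\eqref{e-key} is a form of the relations of Varchenko and Gelfand \cite{VG}
among Heaviside functions, and the degree bound in Lemma~\ref{l-few} is also
theirs. Exchanging one vector for a short one, with a recursion of doubly
logarithmic depth, is Barvinok's idea. Our recursion \eqref{e-rec} is its dual
version \cite{BP} in the language of step functions. Discarding series that are
invariant under a translation is the usual device in proofs of Brion's theorem
\cite{BHS}. Short multipliers appear in \cite{XZ}, where they come from
Minkowski's theorem, and applying Dirichlet approximation to one coordinate at a
time is folklore. The limit is taken essentially as in \cite{BW} and
\cite[Section~3.2]{Xin15}. What we add is that one identity covers all of the
polyhedral work, and that one-dimensional approximation is enough for a
polynomial bound.

\section{A polynomial time algorithm for the core problem}\label{s-main}

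\subsection{The problem and the theorem}

We work in the field $K=\Q((x_m))\cdots((x_1))$ of iterated Laurent series
\cite{Xin04}. Monomials have coefficient $1$ and integer exponents. A monomial
is \emph{small} if its first nonzero exponent is positive. If $X_1,\dots,X_n$
are small, then every power series in $X_1,\dots,X_n$ over $\Q$ expands to an
element of $K$, and each monomial in $x$ arises from only finitely many of its
terms. Let $\Lambda=(\lambda_1,\dots,\lambda_r)$ consist of some of the $x_i$.
The operator $\CT_\Lambda$ keeps the terms that are free of $\Lambda$.

\begin{prob}[The core problem of \cite{Xin15}]\label{p-core}
The input is
\[
E=\frac{L}{(1-M_1\Lambda^{c_1})\cdots(1-M_n\Lambda^{c_n})}\in K.
\]
Here $L$ is a $\Q$-linear combination of $U$ monomials, each $M_i$ is a monomial
free of $\Lambda$, each $M_i\Lambda^{c_i}$ is small, and $A=(c_1,\dots,c_n)$ has
rank $r$. Put $d=n-r$. The task is to write $\CT_\Lambda E$ as a sum of
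polynomially many rational functions free of $\Lambda$, each with at most
$C(d)U$ monomials in its numerator, where $C(d)$ depends only on $d$.
\end{prob}

All numbers, including exponents, are written in binary. The integers $m$, $n$
and $r$ belong to the input and are not fixed.

\begin{thm}\label{t-main}
For fixed $d$, Problem~\ref{p-core} can be solved in polynomial time. The number
$U$ need not be fixed, and the terms of the output have the form
\begin{equation}\label{e-term}
\frac{\kappa\,N_0}{(1-N_1)\cdots(1-N_k)},\qquad \kappa\in\Q,\quad 0\le k\le d,
\end{equation}
where $N_0,\dots,N_k$ are monomials free of $\Lambda$ and $N_1,\dots,N_k\ne1$.
\end{thm}

The main step is the following form of Barvinok's theorem, which we prove in
Section~\ref{s-Euclid}. Let $\mathcal R$ be the integral domain
$\Q[[y_1,\dots,y_n]][y_1^{-1},\dots,y_n^{-1}]$.

\begin{prop}\label{p-dec}
Fix $d\ge1$. Given $A$ and $b$, one can compute in polynomial time finitely many
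integers $\mu_\nu$ and vectors $v_\nu,u_{\nu1},\dots,u_{\nu d}\in\Z^n$, with
$Av_\nu=b$, $Au_{\nu j}=0$ and $u_{\nu j}\neq0$, such that in the fraction field
of $\mathcal R$
\begin{equation}\label{e-dec}
F(y)=\sum_\nu\frac{\mu_\nu\,y^{v_\nu}}{\prod_{j=1}^d(1-y^{u_{\nu j}})}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Treat the monomials of $L$ one at a time. Factors free of $\Lambda$ pass through
$\CT_\Lambda$, so we may take $L=\Lambda^{-b}$. Expanding $E$ gives
\[
\CT_\Lambda E=\sum_{\alpha\in\N^n,\ A\alpha=b}M^\alpha,
\qquad M^\alpha=M_1^{\alpha_1}\cdots M_n^{\alpha_n}.
\]
If $d=0$, this sum has at most one term, namely the one for $\alpha=A^{-1}b$.
Assume $d\ge1$ and compute \eqref{e-dec}.

Setting $y_i=M_i$ might make a denominator vanish, so we insert a slack variable
$s$. Choose an integer $T$ larger than the absolute value of every entry of
every $u_{\nu j}$, and let $h$ be the row vector $(1,T,\dots,T^{n-1})$. Then
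$hu_{\nu j}\ne0$. Indeed, if the first nonzero entry of $u_{\nu j}$ is in
position $i$, then $T^i$ does not divide $hu_{\nu j}$.

Since the $M_i\Lambda^{c_i}$ are small, the substitution
$y_i\mapsto M_i\Lambda^{c_i}e^{h_is}$ is a ring homomorphism
$\mathcal R\to K[[s]]$. It sends $y^\alpha$ to
$\Lambda^{A\alpha}M^\alpha e^{(h\alpha)s}$, so it sends no $1-y^{u_{\nu j}}$ to
zero. Clear the denominators in \eqref{e-dec}, apply the homomorphism, and
divide again in the field $K((s))$. After cancelling $\Lambda^b$ we obtain
\[
\sum_{\alpha\in\N^n,\ A\alpha=b}M^\alpha e^{(h\alpha)s}
=\sum_\nu\frac{\mu_\nu\,M^{v_\nu}e^{(hv_\nu)s}}
{\prod_{j=1}^d\bigl(1-M^{u_{\nu j}}e^{(hu_{\nu j})s}\bigr)}.
\]
The constant term in $s$ of the left side is $\CT_\Lambda E$. All integers on
the right side have polynomial length, and Lemma~\ref{l-slack} below computes
the constant term of each summand in the required form.
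\end{proof}

\subsection{Removing the slack variable}

\begin{lem}\label{l-slack}
Fix $d$. Let $N_0,\dots,N_d$ be monomials free of $\Lambda$, and let
$g_0,\dots,g_d$ be integers with $g_1,\dots,g_d\ne0$. Then
\[
\CT_s\frac{N_0e^{g_0s}}{\prod_{j=1}^d(1-N_je^{g_js})}
\]
can be written in polynomial time as a sum of at most $2^d$ terms of the form
\eqref{e-term}.
\end{lem}

\begin{proof}
Let $I$ be the set of $j\in\{1,\dots,d\}$ with $N_j\ne1$. For $j\in I$ we have
\[
\frac1{1-N_je^{g_js}}=\frac1{(1-N_j)-N_j(e^{g_js}-1)}
=\sum_{k\ge0}\frac{N_j^k\,(e^{g_js}-1)^k}{(1-N_j)^{k+1}}.
\]
Hence the constant term equals
\[
\sum_{\mathbf k\in\N^I}\kappa_{\mathbf k}N_0
\prod_{j\in I}\frac{N_j^{k_j}}{(1-N_j)^{k_j+1}},
\qquad
\kappa_{\mathbf k}=\CT_s
\frac{e^{g_0s}\prod_{j\in I}(e^{g_js}-1)^{k_j}}{\prod_{j\notin I}(1-e^{g_js})}
\in\Q.
\]
The last denominator vanishes to order exactly $d-|I|$ at $s=0$. So
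$\kappa_{\mathbf k}=0$ unless $\sum k_j\le d-|I|$. This leaves
$\binom d{|I|}\le2^d$ terms, each with $\sum(k_j+1)\le d$ denominator factors.
Each $\kappa_{\mathbf k}$ is found from truncated Taylor series by a number of
arithmetic operations that depends only on $d$.
\end{proof}

\section{A Euclid style decomposition of the generating series}\label{s-Euclid}

In this section $d\ge1$ is fixed and we prove Proposition~\ref{p-dec}. If
$A\alpha=b$ has no integer solution, then $F=0$. Otherwise let $a$ and $B$ be as
in (F1). We write $\chi(\mathcal S)=1$ if the statement $\mathcal S$ holds, and
$\chi(\mathcal S)=0$ if it fails.

\subsection{Step functions and their series}

A \emph{step function} is a function $\chi(wt-\beta\ge0)$ of $t\in\Z^d$, given
by an integer row vector $w$, its \emph{normal}, and an integer $\beta$. A
product of $d$ step functions has the form $\chi(Wt\ge\boldsymbol\beta)$, where
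the rows of $W$ are the normals. We call $|\det W|$ its \emph{index}.

To a function $f:\Z^d\to\Z$ we attach the formal series
\[
S(f)=\sum_{t\in\Z^d}f(t)\,y^{a+Bt}.
\]
Such series can be added, and they can be multiplied by Laurent polynomials. The
$n$ conditions $(a+Bt)_i\ge0$ define step functions whose product $f$ has
$S(f)=F$.

Write $f\equiv g$ if $Q\cdot S(f-g)=0$ for some nonzero Laurent polynomial
$Q(y)$. By multiplying the polynomials $Q$, one sees that this relation is
transitive and respects integer linear combinations. We need the series of just
two kinds of products.

\begin{itemize}
\item[(a)] \emph{A product $f$ of fewer than $d$ step functions, or a product of
index $0$, satisfies $f\equiv0$.} Some nonzero $\tau\in\Z^d$ is orthogonal to
all the normals. Then $f(t+\tau)=f(t)$, so $(1-y^{B\tau})S(f)=0$, and
$B\tau\ne0$.

\item[(b)] \emph{A product $f=\chi(Wt\ge\boldsymbol\beta)$ of index $1$
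satisfies $S(f)\prod_{j=1}^d(1-y^{u_j})=y^v$, where
$v=a+BW^{-1}\boldsymbol\beta$ and $u_1,\dots,u_d$ are the columns of $BW^{-1}$.}
Here $W^{-1}$ is integral, so $f(t)=1$ exactly when
$t\in W^{-1}(\boldsymbol\beta+\N^d)$. Thus $S(f)$ is $y^v$ times $d$ geometric
series. Note that $Av=b$, $Au_j=0$ and $u_j\ne0$.
\end{itemize}

The following identity reduces every product to these two kinds.

\begin{lem}\label{l-key}
Let $\ell_1,\dots,\ell_k$ be affine functions, let $\gamma\in\Q^k$ have a
positive entry, and put $\ell_0=\sum_{i=1}^k\gamma_i\ell_i$. Then the functions
$H_i=\chi(\ell_i\ge0)$ satisfy
\begin{equation}\label{e-key}
(1-H_0)\prod_{i=1}^k\bigl(H_i-\chi(\gamma_i<0)\bigr)
+H_0\prod_{i=1}^k\bigl(H_i-\chi(\gamma_i>0)\bigr)=0.
\end{equation}
\end{lem}

\begin{proof}
At a point where the first product over $i$ is nonzero, we have $\ell_i<0$ when
$\gamma_i<0$, and $\ell_i\ge0$ otherwise. So $\ell_0\ge0$ and $1-H_0=0$. At a
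point where the second is nonzero, we have $\ell_i<0$ when $\gamma_i>0$, and
$\ell_i\ge0$ otherwise. As some $\gamma_i$ is positive, $\ell_0<0$ and $H_0=0$.
\end{proof}

\subsection{A reduction to products of at most $d$ factors}

\begin{lem}\label{l-few}
A product $H_1\cdots H_n$ of step functions can be written in polynomial time as
$\sum_{|J|\le d}\mu_J\prod_{j\in J}H_j$, where $J\subseteq\{1,\dots,n\}$ and
$\mu_J\in\Z$.
\end{lem}

\begin{proof}
The normals of any $d+1$ step functions satisfy a linear relation $\gamma$,
which we may take to have a positive entry. In Lemma~\ref{l-key} the function
$\ell_0$ is then constant, so $H_0$ is identically $0$ or identically $1$.
Expanding \eqref{e-key} writes the product of the $d+1$ functions as a signed
sum of fewer than $2^{d+1}$ proper subproducts.

Now start from $1$ and multiply by $H_1,\dots,H_n$ in turn. After each
multiplication, rewrite the products that have $d+1$ factors and collect like
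terms. After each round there are at most $(n+1)^d$ terms. A round multiplies
$\sum|\mu_J|$ by at most $2^{d+1}$, so the coefficients have $O(dn)$ bits.
\end{proof}

\subsection{A recursion for the index}

Put $\varepsilon=1/(d\,2^d)$, and let $\|\xi\|$ be the distance from $\xi$ to
the nearest integer.

\begin{lem}\label{l-short}
Let $W$ be a $d\times d$ integer matrix with $D=|\det W|\ge2$. One can find in
polynomial time a nonzero row vector $\gamma\in\Q^d$ such that $\gamma W$ is
integral and $|\gamma_i|\le D^{-\varepsilon}$ for all $i$.
\end{lem}

\begin{proof}
Let $q_i$ be the least common denominator of row $i$ of $W^{-1}$. Multiplying
row $i$ by $q_i$ for every $i$ gives a nonsingular integer matrix, so
$q_1\cdots q_d/D\ge1$. Hence some row $\theta$ of $W^{-1}$ has least common
denominator $q\ge D^{1/d}>1$.

For rational $\xi$ and real $R>1$, let $k$ be the denominator of the last
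convergent of $\xi$ whose denominator is less than $R$. By (F2), $1\le k<R$ and
$\|k\xi\|\le1/R$. Apply this for $i=1,\dots,d$ in turn, with $R_i=q^{2^{-i}}$
and $\xi=k_1\cdots k_{i-1}\theta_i$. We obtain integers $k_i$ with
\[
1\le k_i<R_i,\qquad \|k_1\cdots k_i\,\theta_i\|\le1/R_i.
\]
The comparison $k<R_i$ is the integer test $k^{2^i}<q$.

Put $k=k_1\cdots k_d$. Since $k<R_1\cdots R_d<q$, the vector $k\theta$ is not
integral. On the other hand, for every $i$,
\[
\|k\theta_i\|\le k_{i+1}\cdots k_d\,\|k_1\cdots k_i\,\theta_i\|
\le\frac{R_{i+1}\cdots R_d}{R_i}=q^{-2^{-d}}\le D^{-\varepsilon}.
\]
Let $\gamma$ be $k\theta$ minus a nearest integer vector. Then $\gamma\neq0$,
and $\gamma W$ is integral because $\theta W$ is.
\end{proof}

\begin{lem}\label{l-index}
Given a product $f$ of $d$ step functions with index $D\ge1$, one can compute in
polynomial time a signed sum $g$ of products of index $1$ such that $f\equiv g$.
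\end{lem}

\begin{proof}
Let $f=H_1\cdots H_d=\chi(Wt\ge\boldsymbol\beta)$, and assume $D\ge2$. Take
$\gamma$ from Lemma~\ref{l-short}, and change its sign if necessary so that it
has a positive entry. Apply Lemma~\ref{l-key} to the entries $\ell_i$ of
$Wt-\boldsymbol\beta$. Since $\gamma W$ is integral,
$H_0=\chi(\gamma Wt\ge\lceil\gamma\boldsymbol\beta\rceil)$ is again a step
function. Expand \eqref{e-key}. The two products with $d+1$ factors cancel, and
those with fewer than $d$ factors are $\equiv0$ by (a). What remains is
\begin{equation}\label{e-rec}
H_1\cdots H_d\equiv\sum_{i:\,\gamma_i\ne0}\sgn(\gamma_i)\,
H_1\cdots H_{i-1}\,H_0\,H_{i+1}\cdots H_d.
\end{equation}
In the $i$th term, row $i$ of $W$ has been replaced by $\gamma W$. Its index is
therefore $|\gamma_i|D$, a positive integer not exceeding $D^{1-\varepsilon}$.

Repeat on all terms of index at least $2$. After $j$ rounds every index is at
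most $D^{(1-\varepsilon)^j}$, which is less than $2$ once
$j>\varepsilon^{-1}\ln\log_2D$. So the number $\rho$ of rounds is at most
$1+\varepsilon^{-1}\ln\log_2D$, and the number of terms never exceeds
\begin{equation}\label{e-count}
d^{\rho}\le d\,(\log_2D)^{\varepsilon^{-1}\ln d}.
\end{equation}
Since $|\gamma_i|<1$, a round multiplies the largest absolute value of an entry
of $(W,\boldsymbol\beta)$ by at most $d$. Thus all numbers keep polynomial
length.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-dec}]
We have $F=S(f)$, where $f$ is a product of $n$ step functions. Apply
Lemma~\ref{l-few}, drop the products covered by (a), and apply
Lemma~\ref{l-index} to the others. In polynomial time this gives
$f\equiv\sum_\nu\mu_\nu f_\nu$, where each $f_\nu$ has index $1$. By (b) we can
compute $v_\nu$ and $P_\nu=\prod_j(1-y^{u_{\nu j}})$ with
$P_\nu S(f_\nu)=y^{v_\nu}$. Put $P=\prod_\nu P_\nu$. By the definition of
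$\equiv$, there is a nonzero Laurent polynomial $Q$ with
\[
Q\cdot\Bigl(PF-\sum_\nu\mu_\nu\,y^{v_\nu}\,P/P_\nu\Bigr)=0.
\]
Both factors lie in the integral domain $\mathcal R$, so the second is zero.
Dividing by $P$ gives \eqref{e-dec}. The algorithm never has to compute $P$ or
$Q$.
\end{proof}

This also completes the proof of Theorem~\ref{t-main}.

\section{A knapsack-type example}\label{s-example}

We run the algorithm on a constant term that is evaluated by partial fractions
in \cite[Section~5.1]{Xin15}.

\begin{exa}
We have $\displaystyle\CT_x\frac{x^{-41}}{(1-x)(1-x^5)(1-x^{14})}=18$.
\end{exa}

\begin{proof}[Solution]
The integer solutions are $\alpha=(41-5t_1-14t_2,\,t_1,\,t_2)$. Let
$H_i=\chi(\alpha_i\ge0)$. Since $\alpha_1+5\alpha_2+14\alpha_3=41$, identity
\eqref{e-key} reads $(H_1-1)(H_2-1)(H_3-1)=0$. Hence
\[
H_1H_2H_3\equiv H_1H_2+H_1H_3+H_2H_3,
\]
with indices $14$, $5$ and $1$. Put $G_1=\chi(t_2\le2)$ and
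$G_2=\chi(t_1+3t_2\le8)$. Three applications of \eqref{e-rec} give
\begin{align*}
H_1H_2&\equiv G_1H_2+H_1G_1,&\gamma&=(1/14,\ 5/14),\\
H_1G_1&\equiv G_2G_1+H_1G_2,&\gamma&=(1/5,\ 1/5),\\
H_1H_3&\equiv G_2H_3-H_1G_2,&\gamma&=(1/5,\ -1/5).
\end{align*}
So $H_1H_2H_3\equiv H_2H_3+G_1H_2+G_2G_1+G_2H_3$, and these four products have
index $1$. Any $h$ with all $hu_{\nu j}\ne0$ may be used, and we take
$h=(0,1,1)$. The answer is the constant term in $s$ of
\[
\frac1{(1-e^s)^2}+\frac{e^{2s}}{(1-e^s)(1-e^{-s})}
+\frac{e^{4s}}{(1-e^{-s})(1-e^{2s})}+\frac{e^{8s}}{(1-e^{-s})(1-e^{-2s})},
\]
which is $\frac5{12}-\frac{23}{12}-\frac{71}{24}+\frac{539}{24}=18$.
\end{proof}

\section{Concluding remark}\label{s-end}

The simplicity of Lemma~\ref{l-short} is paid for in the degree of the
polynomial bound. The exponent in \eqref{e-count} is $d\,2^d\ln d$, whereas
Barvinok's is of order $d\ln d$. Theorem~\ref{t-main} is not affected, because
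$d$ is fixed. The loss comes from that lemma alone: recursion \eqref{e-rec}
accepts any $\gamma$ with a positive entry and $\gamma W$ integral, so a vector
with $|\gamma_i|\le D^{-1/d}$ from Minkowski's theorem gives Barvinok's exponent
by the same proof. We have not implemented the algorithm, and we make no claim
about its speed in practice.

\end{document}
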